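\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Cor*}{\textsc{Corollary}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\av}[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Poles of Int\'egrale Tritronqu\'ee and Anharmonic Oscillators.
Global localization and sharp error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every pole of the int\'egrale tritronqu\'ee satisfies the
Bohr-Sommerfeld-Boutroux system up to an explicit error, for all quantum numbers
$n,m\geq1$. The relative distance between a pole and its approximation has exact order
$1/(nm)$. We find the asymptotically best constant and an expansion to all orders,
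uniform in $n$ and $m$. The explicit bounds also give a short new proof of the Dubrovin
conjecture.
\end{abstract}

\section{Statement of Main Results}

In \cite{M1,M2} Masoero investigated the poles of the int\'egrale tritronqu\'ee, the
solution of
\[
y''=6y^2-z
\]
singled out by the condition $y\sim-\sqrt{z/6}$ as $z\to\infty$, $\av{\arg z}<4\pi/5$.
He proved that $a$ is a pole exactly when, for some $b$, the cubic oscillator
\begin{equation}\label{eq:schr}
\psi''(\lambda)=V(\lambda;a,b)\psi(\lambda),\qquad V=4\lambda^3-2a\lambda-28b,
\end{equation}
satisfies two quantization conditions. Their WKB approximation is the
Bohr-Sommerfeld-Boutroux (B-S-B) system
\begin{equation}\label{eq:bsb}
\oint_{c_-}\sqrt V\,d\lambda=i\pi(2n-1),\qquad
\oint_{c_+}\sqrt V\,d\lambda=i\pi(2m-1),
\end{equation}
with $n,m\in\bb N=\{1,2,\dots\}$; the cycles are specified in Definition \ref{def:cell}.
The system has a unique solution $(a^*_{n,m},b^*_{n,m})$, which we shorten to
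$(a^*,b^*)$. One has $\av{a^*}\asymp(n+m)^{4/5}$.

The main theorem of \cite{M2} concerns a fixed ratio $q=\frac{2n-1}{2m-1}$. It says that,
for $\frac15<\alpha<\frac65$, $\e>0$ and $k$ large, exactly one pole lies within
$\e k^{-\alpha}$ of the $k$-th solution with this ratio. The statement is not uniform in
$q$, and it leaves room for other poles. Later, Masoero \cite{M3} labelled all the poles
by two integers, using Nevanlinna theory, and related these to the quantum numbers when
they are large. Costin, Costin and Huang \cite{CCH} located the first array of poles
along the edge of the pole sector. Long, Jiang and Li \cite{LJL} obtained a full
asymptotic expansion of the real poles, which is the case $n=m$.

Here we treat all the poles at once.

\begin{Def}
We put $\Delta=a^3-2646b^2$, $\ell=\min(n,m)$ and
\[
\gamma_\ell=\log\frac{\sqrt{2\pi}\,s^se^{-s}}{\Gamma(\ell)},\qquad s=\ell-\tfrac12 .
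\]
\end{Def}

The number $12(2\ell-1)\gamma_\ell$ lies in $(0,1)$ and tends to $1$ as $\ell\to\infty$
(Lemma \ref{lem:weber}).

\begin{Thm}[Main Theorem]\label{thm:main}
There is a bijection $(n,m)\mapsto a_{n,m}$ from $\bb N^2$ onto the set of poles of the
int\'egrale tritronqu\'ee with the following properties.
\begin{itemize}
\item[(i)] For all $n,m\geq1$,
\[
\av{\log\frac{a_{n,m}}{a^*}}<\frac{3}{2nm}.
\]
\item[(ii)] As $n+m\to\infty$, with no restriction on $n/m$,
\[
a_{n,m}-a^*=-\frac{63\,b^*}{4\Delta(a^*,b^*)}\;12(2\ell-1)\gamma_\ell\;(1+o(1)).
\]
\item[(iii)] There is $c>0$ such that, for all but finitely many pairs $(n,m)$,
\[
\frac{c}{(2n-1)(2m-1)}<\av{\frac{a_{n,m}}{a^*}-1}<\frac{1}{15\pi(2n-1)(2m-1)} .
\]
The constant $\frac1{15\pi}$ cannot be lowered.
\item[(iv)] For all but finitely many pairs, $a_{n,m}$ is the one and only pole in the
disc $\av{a-a^*}<2\av{a^*}^{-1/4}$.
\end{itemize}
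\end{Thm}

For fixed $q$ the distance in (ii) is asymptotic to a nonzero multiple of $k^{-6/5}$.
Thus (ii) and (iv) contain the theorem of \cite{M2} and show that its exponent $\frac65$
is optimal. We do not know whether (iii) and (iv) hold with no exceptional pair.

The expansion can be continued to every order.

\begin{Thm}\label{thm:expansion}
There are $A_k\in\bb Q[a,b,\Delta^{-1}]$, with $A_1=-63b/(4\Delta)$, and constants $C_K$
such that, for all $K\geq0$ and all $n,m\geq1$,
\[
\Big|a_{n,m}-a^*-\sum_{k=1}^KA_k(a^*,b^*)\Big|\leq C_K\frac{\av{a^*}}{nm\,\ell^{2K}} .
\]
\end{Thm}

Our last statement uses the Boutroux variable, defined with the principal power:
\[
G(a)=\tfrac1{30}e^{i\pi/4}(-24a)^{5/4},\qquad \arg G=\tfrac\pi4+\tfrac54\arg(-a).
\]

\begin{Cor*}
For all $n,m\geq1$ we have $0<\arg G(a_{n,m})<\frac\pi2$ and
\[
\Im G(a_{n,m})>\tfrac45(2n-1),\qquad \Re G(a_{n,m})>\tfrac45(2m-1).
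\]
In particular every pole satisfies $\av{\arg a}>\frac{4\pi}5$.
\end{Cor*}

The last assertion is the Dubrovin conjecture \cite{DGK}. It was first proved by Costin,
Huang and Tanveer \cite{CHT}, who constructed quasi-solutions with rigorous error bounds
and also obtained a pole-free disc. Our proof does not use their result.

Instead of approximating the solutions of (\ref{eq:schr}), we start from the Riemann
surface of their ratio, which is known exactly \cite{M3}. It carries univalent
coordinates, and a classical bound on their Schwarzian derivative controls $V$. The idea
of comparing the Schwarzian of a grafted surface with a flat metric comes from the theory
of projective structures; see Dumas \cite{Du} and, for ideal polygons, Gupta and Mj
\cite{GM}. Section 2 collects the tools and Section 3 contains the proofs.

\section{Tools of the Proof}

\subsection{Kraus-Nehari Theorem}

We write $\{g,\omega\}=g'''/g'-\frac32(g''/g')^2$. All our explicit bounds come from the
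following inequality.

\begin{Thm}[Kraus, Nehari \cite{Neh}]\label{thm:KN}
If $g$ is univalent in the unit disc, then
$\av{\{g,\omega\}}\leq6(1-\av\omega^2)^{-2}$.
\end{Thm}

Let $\Omega_h=\bb C\setminus\{iy:y\in\bb R,\av y\geq h\}$ and
$\mathcal K=\{\av{\Im\zeta}\leq\av{\Re\zeta}\}$.

\begin{Lem}\label{lem:nehari}
Let $N\in\bb N$ and $h=\pi N$. Let $\Lambda$ be holomorphic and univalent in $\Omega_h$,
and put $r=2\{\Lambda,\zeta\}$. Then, with constants depending only on $j\geq0$,
\begin{equation}\label{eq:cone}
\av r\leq 9/\pi^2<1,\qquad |r^{(j)}|\leq C_j(h+\av\zeta)^{-2-j}
\qquad\text{on }\mathcal K .
\end{equation}
Moreover $\e=\frac12\int_{\bb R}\big(1-\sqrt{1+r(x)}\big)dx$ satisfies
\begin{equation}\label{eq:eps}
\av\e<\frac7{5N},\qquad\Re\e\geq-\frac3{8N}.
\end{equation}
\end{Lem}

\begin{proof}
Put $\zeta=h\sinh\xi$, $\av{\Im\xi}<\pi/2$. Then $\omega=\tanh(\xi/2)$ maps $\Omega_h$
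onto the unit disc, and
\[
\{\omega,\zeta\}=-\frac{3h^2}{2(h^2+\zeta^2)^2},\qquad
\frac{\av{\omega'}^2}{(1-\av\omega^2)^2}=\frac1{4\av{h^2+\zeta^2}\cos^2\Im\xi}.
\]
Theorem \ref{thm:KN} and the chain rule give
\begin{equation}\label{eq:disc}
\av{r+\frac{3h^2}{(h^2+\zeta^2)^2}}\leq\frac3{\av{h^2+\zeta^2}\cos^2\Im\xi}.
\end{equation}
On $\mathcal K$ we have $\av{h^2+\zeta^2}\geq\max(h^2,\av\zeta^2)$. Hence
$h^2\cos(2\Im\xi)=\av{h^2+\zeta^2}-\av\zeta^2\geq0$, so $\cos^2\Im\xi\geq\frac12$ and
$\av r\leq9/h^2$. A point of $\mathcal K$ is at distance at least $(h+\av\zeta)/3$ from
$\partial\Omega_h$. Theorem \ref{thm:KN} on discs and the Cauchy estimates complete the
proof of (\ref{eq:cone}).

On the real axis (\ref{eq:disc}) reads $\av{r+r_0}\leq r_1$, where
\[
r_0=\frac{3h^2}{(h^2+x^2)^2},\quad r_1=\frac3{h^2+x^2},\qquad
\int_{\bb R}r_0=\frac3{2N},\quad\int_{\bb R}r_1=\frac3N .
\]
Since $\av r\leq6/\pi^2$, we have $|1+\sqrt{1+r}|\geq1+\sqrt{1-6/\pi^2}>1.62$. Therefore
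$\av\e\leq\frac9{4N\cdot1.62}<\frac7{5N}$. Finally
\[
\Re\sqrt{1+r}\leq\tfrac12(1+\av{1+r})\leq1+\tfrac12(r_1-r_0),
\]
and integration gives the bound on $\Re\e$.
\end{proof}

\subsection{Monodromy of Schr\"odinger Equation}

Let $S_k=\{\av{\arg\lambda-2\pi k/5}<\pi/5\}$, $k\in\bb Z_5$. A ratio $f$ of two
independent solutions of (\ref{eq:schr}) satisfies $\{f,\lambda\}=-2V$ and has an
asymptotic value $w_k$ in $S_k$.

\begin{Thm}[\cite{M1}]\label{thm:poles}
A point $a$ is a pole of the int\'egrale tritronqu\'ee if and only if $w_1=w_{-2}$ and
$w_2=w_{-1}$ for some $b$. This $b$ is unique.
\end{Thm}

\begin{Thm}[Nevanlinna \cite{Nev}]\label{thm:nev}
For a polynomial potential of degree $d\geq1$, the function $f$ has no critical points,
and $f^{-1}$ has exactly $d+2$ singularities, one for each Stokes sector. They are
logarithmic and lie over the $w_k$, with $w_k\neq w_{k+1}$. Conversely, every simply
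connected surface spread over the sphere whose only singularities are $d+2$ logarithmic
ones arises from such an $f$, unique up to an affine change of $\lambda$.
\end{Thm}

At a pole we normalize $w_0=0$, $w_1=w_{-2}=1$, $w_2=w_{-1}=\infty$. We identify the five
singularities with the vertices $k\in\bb Z_5$ of a pentagon.

The preimage of the extended real line cuts the plane into \emph{cells}, each mapped
conformally onto a half-plane. A cell has three corners, over $0,1,\infty$. A corner is
either a singularity or a finite point, at which exactly two cells meet. No cell has two
finite corners, for it would then form a sphere together with its neighbour. We call a
cell without finite corners a \emph{triangle}, and the union of the two cells at a finite
corner a \emph{lune}. The next lemma is the classification of \cite{M3}; we prove it in
the form we need.

\begin{Lem}\label{lem:tiling}
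There are three triangles, with corners $(0,1,2)$, $(0,2,-2)$ and $(0,-2,-1)$. An infinite
sequence of lunes is attached along each side of the pentagon. There are $n-1$ lunes
along the diagonal $\{0,-2\}$ and $m-1$ along $\{0,2\}$, for some $n,m\in\bb N$. Each pair
$(n,m)$ occurs for exactly one pole, which we call $a_{n,m}$.
\end{Lem}

\begin{proof}
Triangles and lunes tile the plane. Each side of a tile joins two singularities $j,k$
with $w_j\neq w_k$, and separates the plane. So the dual graph is a tree with valencies
$2$ and $3$. It has five complementary regions, one for each singularity, hence five ends
and three vertices of valency $3$. The three triangles thus triangulate the pentagon. The
diagonals $\{1,-2\}$ and $\{2,-1\}$ are excluded, since their ends have equal asymptotic
values. The diagonal $\{1,-1\}$ crosses both of $\{0,\pm2\}$, so the triangulation is the
stated one.

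Conversely, for any $(n,m)$, gluing half-planes in this pattern gives one simply connected
surface with five logarithmic singularities. By Theorem \ref{thm:nev} it comes from a
cubic potential. The normal form of $V$ and the position of the singularity over $0$ fix
the affine freedom. Now apply Theorem \ref{thm:poles}.
\end{proof}

Complex conjugation exchanges the two diagonals, so $a_{m,n}=\overline{a_{n,m}}$.

An \emph{edge} $e$ is a side of the pentagon or one of these two diagonals. We put
$N_e=n$ for $e=\{0,-2\}$ and $N_e=m$ for $e=\{0,2\}$. For a side, $N_e$ is any positive
integer. The \emph{chain} of $e$ consists of $2N_e$ consecutive cells: for a diagonal, its
lunes and its two triangles; for a side, its triangle and the $2N_e-1$ cells that follow.
Orient $e$ from $j$ to $k$. Let $F_e$ be the composition of $f$ with the M\"obius map that
permutes $0,1,\infty$ and sends $w_j,w_k$ to $0,\infty$.

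\begin{Lem}\label{lem:chart}
Let $h=\pi N_e$. There is a univalent map $\Lambda_e:\Omega_h\to\bb C$ with
$F_e(\Lambda_e(\zeta))=\pm e^\zeta$. It sends the strip $\av{\Im\zeta}<h$ onto the
interior of the chain, and the half-planes $\Re\zeta<0$, $\Re\zeta>0$ onto neighbourhoods
of $j$, $k$. With $r_e=2\{\Lambda_e,\zeta\}$,
\begin{equation}\label{eq:key}
4V(\Lambda_e)\,(\Lambda_e')^2=1+r_e .
\end{equation}
\end{Lem}

\begin{proof}
The function $\log F_e$ maps each cell of the chain onto a horizontal strip of height
$\pi$, and consecutive cells are glued along whole lines. This defines $\Lambda_e$ on
$\av{\Im\zeta}<h$. No singularity lies over $0<\av{F_e}<1$. So the component of
$\{\av{F_e}<1\}$ belonging to $j$ is the universal cover of the punctured disc, and
$\log F_e$ maps it conformally onto the left half-plane. The same holds for $k$ and the
right half-plane. The extended map is injective on each of the sets $\Re\zeta<0$,
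$\Re\zeta=0$, $\Re\zeta>0$, and their images are disjoint. Finally (\ref{eq:key}) is the
chain rule
$-\frac12=\{e^\zeta,\zeta\}=-2V(\Lambda_e)(\Lambda_e')^2+\{\Lambda_e,\zeta\}$.
\end{proof}

We call $L_e=\Lambda_e(\bb R)$ the \emph{core} of $e$. We denote by $\e_e$ the number
attached to $\Lambda_e$ in Lemma \ref{lem:nehari}; it does not depend on the orientation
of $e$. For $e=\{0,\pm2\}$ we write $\e_\pm$.

\subsection{WKB Theory}

A \emph{trajectory} is a curve along which $\sqrt Vd\lambda$ is real. The trajectories
issuing from the turning points (the zeroes of $V$) cut the plane into five half-planes
and at most two strips, in the coordinate $\int\sqrt Vd\lambda$. The trajectories in a
half-plane join two adjacent sectors $S_k$, and those in a strip join two non-adjacent
ones. If there are two strips, the turning points are simple and each side of a strip
contains exactly one of them \cite{St,BS}.

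\begin{Def}\label{def:cell}
Let $\mathcal C$ be the set of $(a,b)$ for which one trajectory joins $S_0$ to $S_2$ and
another joins $S_0$ to $S_{-2}$. Let $c_\pm$ be the cycle around the segment that
connects the two turning points of the strip $\{0,\pm2\}$. We orient it so that
\[
Z_\pm=\frac1i\oint_{c_\pm}\sqrt V\,d\lambda
\]
has positive real part.
\end{Def}

\begin{Thm}[{\cite[Proposition 4.9]{BS}}]\label{thm:BS}
The map $(Z_-,Z_+)$ is a biholomorphism of the open set $\mathcal C$ onto
$\{\Re Z_->0,\ \Re Z_+>0\}$.
\end{Thm}

When both periods are real, the two segments are the internal Stokes lines of the graph
``320'' of \cite{M2}. So $(a^*,b^*)$ is the point of $\mathcal C$ with $Z_\pm=\nu_\pm$,
where
\[
\nu_-=\pi(2n-1),\qquad\nu_+=\pi(2m-1).
\]

The higher WKB terms are the coefficients of the formal solution
$P=\sum_{k\geq0}\eta^kP_k$, $P_0=\sqrt V$, of
\begin{equation}\label{eq:wkb}
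P^2=V+\frac\eta2\,\mathcal S(P),\qquad
\mathcal S(P)=\frac{P''}P-\frac32\Big(\frac{P'}P\Big)^2 .
\end{equation}
We put $Z^{(k)}_\pm=\frac1i\oint_{c_\pm}P_kd\lambda$. We define
$a(\eta)=a^*+\sum\eta^kA_k$ and $b(\eta)=b^*+\sum\eta^kB_k$ as the formal solution of
\begin{equation}\label{eq:formal}
\sum_{k\geq0}\eta^kZ^{(k)}_\pm(a(\eta),b(\eta))=Z_\pm(a^*,b^*).
\end{equation}

\begin{Lem}\label{lem:rational}
As functions of $(a^*,b^*)$, the coefficients $A_k,B_k$ belong to
$\bb Q[a,b,\Delta^{-1}]$, and $A_1=-63b/(4\Delta)$.
\end{Lem}

\begin{proof}
Each $P_k$, and each of its derivatives in $a,b$, is a polynomial divided by an odd power
of $\sqrt V$. The discriminant of $V$ is a multiple of $\Delta$. So the usual reduction of
elliptic integrals writes these functions, modulo $\lambda$-derivatives, as combinations
of $\partial_a\sqrt V=-\lambda/\sqrt V$ and $\partial_b\sqrt V=-14/\sqrt V$ over
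$\bb Q[a,b,\Delta^{-1}]$. The vectors $\partial_aZ$, $\partial_bZ$ are independent by
Theorem \ref{thm:BS}, and the first claim follows by induction on $k$. Next,
$P_1=\frac18V''V^{-3/2}-\frac5{32}V'^2V^{-5/2}$ equals $\frac12\lambda V^{-3/2}$ modulo a
derivative, and
\[
\frac\lambda{2V^{3/2}}=\frac{63b}{4\Delta}\partial_a\sqrt V
+\frac{a^2}{112\Delta}\partial_b\sqrt V
+\frac d{d\lambda}\,\frac{126b\lambda^2-a^2\lambda-42ab}{4\Delta\sqrt V}.\qedhere
\]
\end{proof}

\subsubsection{Scaling Law}

The weights $4,6,5-10k$ make $a$, $b$, $Z^{(k)}_\pm$ homogeneous, so the periods reduce to
functions of one variable. Put
\[
\Phi_j(v)={}_2F_1(\tfrac16,\tfrac56;j;v)\quad(j=1,2),\qquad
Y(v)=\tfrac{5\pi}{18}\,v\,\Phi_2(v).
\]
We use the following standard facts \cite[Chapter 15]{DLMF}. One has $Y(1)=1$,
$Y'=\frac{5\pi}{18}\Phi_1$ and $v(1-v)Y''=\frac5{36}Y$. The function $\Phi_2$ is
continuous on the closed upper half-plane, and $\Phi_1(1-v)=O(\log(1/\av v))$ as $v\to0$.
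The Wronskian identity reads
\begin{equation}\label{eq:wr}
\Phi_1(v)Y(1-v)+\Phi_1(1-v)Y(v)=1 .
\end{equation}
By Euler's integral, $\Phi_j(v)$ is the mean of $(1-\tau v)^{-1/6}$ for a probability
measure on $0<\tau<1$. Hence for $\Im v>0$, with $\phi=\av{\arg(1-v)}$,
\begin{equation}\label{eq:euler}
0<\arg\Phi_j(v)<\frac\phi6,\qquad
\Re\Phi_j(v)\geq\frac{\cos(\phi/6)}{\max(1,\av{1-v})^{1/6}},\qquad
\arg v<\arg Y(v)<\pi .
\end{equation}

We write $t=Z_-/Z_+$ and $\theta=\arg t$. Let $\mathcal D$ be the part of $\mathcal C$
where $\av\theta<\pi/2$.

\begin{Lem}\label{lem:scaling}
There is a holomorphic function $v=v(t)$, with $\Im v>0$, such that on $\mathcal D$
\begin{equation}\label{eq:param}
Z_-=-iG\,Y(v),\qquad Z_+=G\,Y(1-v),\qquad28b=\varrho^3(1-2v).
\end{equation}
Here $G=G(a)$, $\arg G=\arg Z_+-\arg Y(1-v)$ and $\varrho=i(-2a/3)^{1/2}$. Moreover
$\max(\av v,\av{1-v})\leq1/\cos\theta$, and $\av{1-2v}<1$ if $\theta=0$. Finally $v\to0$
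as $t\to0$, and $v\to1$ as $t\to\infty$.
\end{Lem}

\begin{proof}
\emph{A base point.} Take $a<0$ and $b=0$, so that $V=4\lambda(\lambda^2+\rho^2)$ with
$\rho>0$. Follow a trajectory from a point of the segment $(0,i\rho)$, where
$\arg V=\pi/2$.

In the first quadrant $0<\arg V<3\pi/2$, so $\Im\lambda$ decreases along the direction
$-\frac12\arg V$. The trajectory cannot recross the segment, where this direction points
into the quadrant. It cannot meet the positive axis, which is itself a trajectory and is
the only one reaching $0$ from the closed quadrant. So it tends to infinity in $S_0$.

In the second quadrant $-\pi/2<\arg V<\pi$, so $\Re\lambda$ decreases along the direction
$\pi-\frac12\arg V$. On the negative axis this direction points upwards. So the other end
stays in the quadrant and tends to infinity in $S_2$.

By conjugation, $(a,0)\in\mathcal C$, the two segments are $[0,\pm i\rho]$, and
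$\arg Z_\pm=\pm\pi/4$.

\emph{The periods near the base point.} Put $\lambda=\varrho\mu$, $28b=\varrho^3u$ and
$u=1-2v$. Then $V=\varrho^3Q$ with $Q=4\mu^3-3\mu-u$. For $0<v<1$ let $\mu_1<\mu_2<\mu_3$
be the roots of $Q$, and let $I(v)=2\int_{\mu_1}^{\mu_2}\sqrt Qd\mu$. For $a<0$ and $v$
near $\frac12$ we have
\[
Z_-=e^{-i\pi/4}\av\varrho^{5/2}I(v),\qquad Z_+=e^{i\pi/4}\av\varrho^{5/2}I(1-v).
\]
The identity
\[
(1-u^2)\partial_u^2\sqrt Q-\frac5{36}\sqrt Q
=\frac d{d\mu}\Big(\frac{2\mu^2-u\mu-1}{6\sqrt Q}-\frac{\mu\sqrt Q}{18}\Big)
\]
shows that $I$ solves the same equation as $Y$. Since $I(0)=0$ and
$I(1)=\frac85(\frac32)^{3/2}$, we get $I=I(1)Y$. This proves (\ref{eq:param}) near the
base point.

\emph{Continuation.} Let $W(v)=Y(v)/Y(1-v)$ for $\Im v>0$. By (\ref{eq:wr}), $W'\neq0$.
By (\ref{eq:euler}), the boundary values of $W$ on the real axis avoid the open upper
half-plane. So does $W(\infty)=-e^{i\pi/6}$, which follows from
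$Y(v)\sim Cv(-v)^{-1/6}$. Hence $W$ is a proper local homeomorphism from $\{\Im W>0\}$ to
the upper half-plane, and it maps each component biholomorphically. Take the component
adjacent to $v=\frac12$, and define $v(t)$ by $W(v)=it$. Solving (\ref{eq:param}) for
$a,b$ gives holomorphic functions of $Z_\pm$ on $\av\theta<\pi/2$. They agree with the
inverse of the period map on an open set, hence everywhere.

The only zero of $W$ on the closed half-plane is $v=0$ and the only pole is $v=1$, which
gives the two limits. Finally, by (\ref{eq:euler}),
\[
\tfrac\pi2+\theta=\arg Y(v)+\arg Y(1-\bar v)>\arg v+\arg(1-\bar v).
\]
So the triangle with vertices $0,1,v$ has angle greater than $\frac\pi2-\theta$ at $v$.
The law of sines gives the bounds on $\av v$ and $\av{1-v}$. For $\theta=0$, the point $v$
lies in the open disc with diameter $[0,1]$.
\end{proof}

Differentiating (\ref{eq:param}) and using (\ref{eq:wr}), we obtain
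\begin{equation}\label{eq:ab}
\alpha:=\frac{\partial G}{\partial Z_-}=i\Phi_1(1-v),\qquad
\beta:=\frac{\partial G}{\partial Z_+}=\Phi_1(v),\qquad G=\alpha Z_-+\beta Z_+ .
\end{equation}
By (\ref{eq:euler}) and Lemma \ref{lem:scaling},
\begin{equation}\label{eq:sectors}
\tfrac\pi3<\arg\alpha<\tfrac\pi2,\qquad0<\arg\beta<\tfrac\pi6,\qquad
\Im\alpha,\ \Re\beta\geq\cos\tfrac\pi6\,(\cos\theta)^{1/6}.
\end{equation}
The angle between $\alpha Z_-$ and $\beta Z_+$ is thus at most $\frac\pi2+\av\theta$. So
$\av G\geq\cos(\frac\pi4+\frac{\av\theta}2)(\av{\alpha Z_-}+\av{\beta Z_+})$, and
\begin{equation}\label{eq:lip}
\av{d\log a}=\tfrac45\av{d\log G}\leq
\frac{4\max_\pm\av{d\log Z_\pm}}{5\cos(\frac\pi4+\frac{\av\theta}2)} .
\end{equation}
For $\av\theta\leq\pi/3$ the variable $v$ is bounded, and (\ref{eq:param}) gives
$\av G\asymp\av{Z_-}+\av{Z_+}$.

\begin{Lem}\label{lem:higher}
If $k\geq1$ and $\av\theta\leq\pi/3$, then $|Z^{(k)}_\mp|\leq C_k\av{Z_\pm}^{1-2k}$.
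\end{Lem}

\begin{proof}
By homogeneity, $Z^{(k)}_\pm$ is a constant times $G^{1-2k}$ times the corresponding
integral for the potential $Q$. This settles the case of $t$ in a compact set.

Let $t\to0$. Then $\av{Z_+}\asymp\av G$ and $\av{Z_-}\asymp\av{Gv}$. The roots
$\mu_1,\mu_2$ are at distance $d\asymp\av v^{1/2}$, and $\mu_3$ stays away from them. The
cycle $c_-$ surrounds $\mu_1,\mu_2$ and can be kept fixed, so
$Z_-^{(k)}=O(\av G^{1-2k})$.

Since $0<\arg v<\pi$, the cycle $c_+$ can be drawn as a circle of radius $d/2$ around
$\mu_2$, a fixed circle around $\mu_3$, and a doubled segment between them. Along it, the
distances to $\mu_1$ and $\mu_2$ are comparable. By (\ref{eq:wkb}), $P_k$ is $Q^{1/2-k}$
times a homogeneous polynomial of degree $2k$ in the $(\mu-\mu_j)^{-1}$. So the integrand
is $O(\av{\mu-\mu_2}^{1-4k})$, and the integral is $O(d^{2-4k})=O(\av v^{1-2k})$. The case
$t\to\infty$ is symmetric.
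\end{proof}

\begin{Lem}\label{lem:kappa}
On $\mathcal D$ we have
\[
\frac{A_1}a=\frac{\kappa(v)}{Z_-Z_+},\qquad
\kappa(v)=\frac{i\pi^2}{54}(1-2v)\Phi_2(v)\Phi_2(1-v).
\]
There is $c>0$ such that $c\leq\av\kappa<\pi/15$ for all $t>0$. Moreover
$\kappa\to i\pi/15$ as $t\to0$.
\end{Lem}

\begin{proof}
The formula follows from (\ref{eq:param}), together with $a=\frac32\varrho^2$,
$\Delta=\frac{27}2\varrho^6v(1-v)$ and $G^2=\frac{216}{25}\varrho^5$. The limit follows
from $\Phi_2(1)=18/(5\pi)$. The closure of the arc $v(\bb R_+)$ is compact and avoids
$\frac12$, because $W(\frac12)=1$. By (\ref{eq:euler}), $\Phi_2$ has no zeroes. This gives
the lower bound.

The function $\log\Phi_2$ is real on $(-\infty,1)$ and has positive imaginary part in the
upper half-plane. By the Herglotz representation, its derivatives of positive order at
$\frac12$ are nonnegative. So $\log(\Phi_2(v)\Phi_2(1-v))$ is a constant plus a series in
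$u^2=(1-2v)^2$ with nonnegative coefficients. For $\av u<1$ this yields
$\av{\Phi_2(v)\Phi_2(1-v)}\leq\Phi_2(1)$, hence $\av\kappa<\pi/15$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Quantization with Explicit Error}

\begin{Thm}\label{thm:quant}
Let $(a,b)$ be the oscillator of the pole $a_{n,m}$. Then $(a,b)\in\mathcal C$ and
\begin{equation}\label{eq:exact}
Z_-=\nu_--i\e_+,\qquad Z_+=\nu_++i\e_-,\qquad
\av{\e_+}<\frac7{5m},\quad\av{\e_-}<\frac7{5n}.
\end{equation}
Moreover, with constants depending only on $K$,
\begin{equation}\label{eq:allorders}
\sum_{k=0}^KZ_-^{(k)}=\nu_-+O(m^{-2K-1}),\qquad
\sum_{k=0}^KZ_+^{(k)}=\nu_++O(n^{-2K-1}).
\end{equation}
\end{Thm}

\begin{proof}
\emph{Step 1: trajectories.} Fix an edge $e$ from $j$ to $k$. By (\ref{eq:key}) and
(\ref{eq:cone}), $\Lambda_e(\mathcal K)$ contains no turning point. On it,
$2\sqrt Vd\lambda=\sqrt{1+r_e}\,d\zeta$ with $\av{\arg\sqrt{1+r_e}}<\pi/4$. The trajectory
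through $\zeta=0$ is therefore a graph over the real axis with slope less than $1$ in
modulus, and it never leaves $\mathcal K$. Its slope is $O(x^{-2})$, so its height is
bounded. Its image joins $S_j$ to $S_k$ and is homotopic to $L_e$ in
$\Lambda_e(\mathcal K)$. Applying this to the two diagonals, we get $(a,b)\in\mathcal C$.

\emph{Step 2: the WKB terms in the coordinate $\zeta$.} Put $p=2P(\Lambda_e)\Lambda_e'$,
$p_k=2P_k(\Lambda_e)\Lambda_e'$ and $p^K=p_0+\dots+p_K$, with $p_0=\sqrt{1+r}$ and
$r=r_e$. By (\ref{eq:key}) and the chain rule, (\ref{eq:wkb}) becomes
\begin{equation}\label{eq:p}
p^2=1+(1-\eta)r+2\eta\,\mathcal S(p).
\end{equation}
Each $p_k$ is a polynomial in $(1+r)^{\pm1/2}$ and the derivatives of $r$.

Give $r^{(j)}$ the weight $2+j$. Equation (\ref{eq:p}) has a unique formal solution
$1+\sum_{j\geq1}\pi_j$, where $\pi_j$ is a differential polynomial in $r$ of weight $2j$.
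By induction, $\pi_j$ is a polynomial in $\eta$ of degree at most $j$. At $\eta=1$ the
solution is $p=1$, so $\pi_j$ vanishes there. Now expand $p^K$ in powers of $r$. Its terms
of weight at most $2K$ add up to $1+\sum_{j\leq K}\pi_j|_{\eta=1}=1$. Taylor's formula and
(\ref{eq:cone}) give, on $\mathcal K$,
\[
p^K=1+O\big((h+\av\zeta)^{-2K-2}\big).
\]
Therefore $\e^K_e:=\frac12\int_{\bb R}(1-p^K)dx=O(N_e^{-2K-1})$, and $\e^0_e=\e_e$.

\emph{Step 3: a loop.} Go counterclockwise around the quadrilateral with vertices
$k_0=0$, $k_1=2$, $k_2=-2$, $k_3=-1$, $k_4=0$. Let $e_j$ be the edge from $k_{j-1}$ to
$k_j$, with coordinate $\zeta_j$, and put $N_j=N_{e_j}$. Indices are taken modulo $4$.
The edge $e_1$ is the diagonal $\{0,2\}$, and the other three are sides of the pentagon.

Let $d_j$ be the number of cells at the corner $k_j$ between the cores of $e_j$ and
$e_{j+1}$. At $k_1$ and $k_3$ the two half-chains share a triangle. At $k_2$ and $k_4$
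they are separated by the $n-1$ lunes of $\{0,-2\}$. Thus
\[
d_j=N_j+N_{j+1}-1\quad(j=1,3),\qquad d_j=N_j+N_{j+1}+2n-2\quad(j=2,4),
\]
and $d_1-d_2+d_3-d_4=-2(2n-1)$.

The interior of the quadrilateral lies to the left of each core. So near $k_j$ the core
of $e_{j+1}$ is the line $\Im\zeta_j=\pi d_j$. Also $1/F_{e_{j+1}}$ equals $F_{e_j}$ or
$1-F_{e_j}$. Hence, as $\Re\zeta_j\to+\infty$,
\[
\Re\zeta_{j+1}=-\Re\zeta_j+o(1),\qquad d\zeta_{j+1}=-(1+o(1))\,d\zeta_j .
\]
For large $R$, form a loop by following each core up to $\zeta_j=R$, and then the segment
from $R$ to $R+i\pi d_j$. By Step 1 the cores can be replaced by trajectories. These bound
a region that contains the strip $\{0,-2\}$, its two turning points and no other turning
point. So the loop is the cycle $c_-$, up to orientation.

Continue $\sqrt V$ along the loop. Then $2\sum_{k\leq K}P_kd\lambda$ equals
$(-1)^{j-1}p^Kd\zeta_j$ on the $j$-th core and on the segment that follows it. Therefore
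\[
2\oint\sum_{k\leq K}P_k\,d\lambda
=\sum_{j=1}^4(-1)^{j-1}\big(2R-2\e^K_{e_j}+i\pi d_j\big)+o(1).
\]
The terms $2R$ cancel. Let $R\to\infty$, and then $N_2,N_3,N_4\to\infty$. We obtain
\[
\oint\sum_{k\leq K}P_k\,d\lambda=-i\big(\nu_--i\e^K_{e_1}\big).
\]
For $K=0$ the bracket has positive real part, by (\ref{eq:eps}). So the loop is $-c_-$,
and the statements on $Z_-$ follow.

For $Z_+$ take the vertices $-2,0,1,2,-2$. Now $e_1=\{0,-2\}$, and the $m-1$ lunes occur
at $k_1$ and $k_3$. The alternating sum of the $d_j$ is $+2(2m-1)$, and the integral is
$i(\nu_++i\e^K_{e_1})$.
\end{proof}

\subsection{Bounds Valid for Every Pole}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The bijection is that of Lemma \ref{lem:tiling}. Let $\delta=7/(5\pi)$. By
(\ref{eq:exact}), $\av{Z_\pm/\nu_\pm-1}<\delta/(nm)$. On the segment from $(\nu_-,\nu_+)$
to $(Z_-,Z_+)$ we thus have $\av\theta\leq2\arcsin\delta<0.924$, and
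$\cos(\frac\pi4+\frac{\av\theta}2)>0.317$. Integrating (\ref{eq:lip}) along it,
\[
\av{\log\frac{a_{n,m}}{a^*}}
\leq\frac{-\frac45\log(1-\frac\delta{nm})}{0.317}
\leq\frac{-\frac45\log(1-\delta)}{0.317\,nm}
<\frac{0.8\cdot0.59}{0.317\,nm}<\frac3{2nm}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Corollary]
By Lemma \ref{lem:scaling}, $G(\tau Z_-,Z_+)\to Z_+$ as $\tau\to0^+$. Hence
$G=Z_++\hat\alpha Z_-$, where $\hat\alpha$ is the mean of $\alpha$ over $0<\tau<1$. Along
this path $\theta$ is constant and $\cos\theta>0.6$. By (\ref{eq:sectors}),
$\Im\hat\alpha>0.79$ and $\av{\hat\alpha}\leq\frac2{\sqrt3}\Im\hat\alpha$. Now
(\ref{eq:exact}) and (\ref{eq:eps}) give
\[
\Im G\geq\Re\e_-+\Big(\nu_--\frac2{\sqrt3}\cdot\frac75\Big)\Im\hat\alpha
>-\frac38+0.79\big(\pi(2n-1)-1.62\big)>\frac45(2n-1).
\]
Since $G(\bar a)=i\,\overline{G(a)}$, the bound on $\Re G$ follows by exchanging $n$ and
$m$. Finally $\arg G=\arg Z_+-\arg Y(1-v)$ lies in $(-\frac\pi2,\frac{3\pi}2)$. So
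$0<\arg G<\frac\pi2$, that is, $\av{\arg(-a)}<\frac\pi5$.
\end{proof}

\subsection{The Uniform Expansion}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
The case $K=0$ is Theorem \ref{thm:main} (i). Let $K\geq1$; constants depend only on $K$.
Use the coordinates $\omega_\pm=Z_\pm/\nu_\pm-1$ with the maximum norm. On the bidisc
$\av\omega\leq\frac12$ we have $\av\theta\leq\pi/3$. By Lemma \ref{lem:higher}, the maps
$g_k=(Z^{(k)}_-/\nu_-,Z^{(k)}_+/\nu_+)$ satisfy there
\[
\av{g_k}\leq\frac{C\,\ell^{2-2k}}{nm}.
\]
Let $\av\eta\leq c\ell^2$ with $c\leq1$. Then $T_\eta=-\sum_{k=1}^K\eta^kg_k$ is bounded
by $Cc\ell^2/(nm)\leq Cc$. For small $c$, the Cauchy estimates show that $T_\eta$ is a
contraction of $\av\omega\leq\frac14$ with constant $\frac12$. Its fixed point
$\omega(\eta)$ is holomorphic in $\eta$. By (\ref{eq:lip}), the corresponding value
$\tilde a(\eta)$ satisfies
\[
\av{\tilde a(\eta)-a^*}\leq C\av{a^*}\frac{\ell^2}{nm}.
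\]
By (\ref{eq:formal}), the Taylor coefficients of $\tilde a$ of orders $1,\dots,K$ are the
$A_k(a^*,b^*)$. The Cauchy estimates give
\begin{equation}\label{eq:Ak}
\av{A_k(a^*,b^*)}\leq\frac{C\av{a^*}\ell^{2-2k}}{nm}.
\end{equation}

If $c\ell^2<2$, then $\ell$ is bounded, and the theorem follows from (\ref{eq:Ak}) and the
case $K=0$. If $c\ell^2\geq2$, the Cauchy estimates also give
\[
\Big|\tilde a(1)-a^*-\sum_{k=1}^KA_k\Big|\leq\frac{C\av{a^*}}{nm\,\ell^{2K}} .
\]
In this case $nm\geq2$, so the coordinates $\omega$ of the pole satisfy
$\av\omega\leq\delta/(nm)<\frac14$. By (\ref{eq:allorders}),
$\av{\omega-T_1(\omega)}\leq C/(nm\,\ell^{2K})$. Since $T_1$ is a contraction, the same
bound holds for $\av{\omega-\omega(1)}$. We conclude by (\ref{eq:lip}).
\end{proof}

\subsection{The Edge of the Sector}

When $n$ is fixed and $m\to\infty$, the surface of $f$ converges to that of a harmonic
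oscillator. Degenerations of this kind were used by Eremenko and Gabrielov \cite{EG}.

\begin{Lem}\label{lem:weber}
For fixed $n$, $\e_-\to\gamma_n$ as $m\to\infty$. Moreover $0<12(2n-1)\gamma_n<1$ and
\begin{equation}\label{eq:stirling}
12(2n-1)\gamma_n=1-\frac7{30(2n-1)^2}+O(n^{-4}).
\end{equation}
\end{Lem}

\begin{proof}
Let $s=n-\frac12$. Let $U(\xi)$ be the solution of $\psi''=(\xi^2/4+s)\psi$ with
$U\sim\xi^{-s-1/2}e^{-\xi^2/4}$ as $\xi\to+\infty$. The Wronskian of $U(\xi)$ and
$U(-\xi)$ is $\sqrt{2\pi}/\Gamma(n)$ \cite[Chapter 12]{DLMF}. Put
$F=(-1)^nU(-\xi)/U(\xi)$.

The Hermite function $e^{\xi^2/4}\mathit{He}_{n-1}(i\xi)$ solves the same equation and
decays at $\pm i\infty$. By parity it is a multiple of $U(-\xi)-(-1)^nU(\xi)$. So $F$ has
the asymptotic values $0$ at $-\infty$, $\infty$ at $+\infty$ and $1$ at $\pm i\infty$,
and it takes the value $1$ exactly $n-1$ times. As in Lemma \ref{lem:tiling}, its surface
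consists of two triangles joined by $n-1$ lunes, with an infinite sequence of lunes along
each of the four sides. Let $\Lambda_\infty$ be the map of Lemma \ref{lem:chart} for its
diagonal. Conjugation exchanges the two triangles, so the core is the real axis.

Let $e=\{0,-2\}$. For large $m$, any finite union of these tiles embeds in the surface of
$F_e$. So there are univalent maps $\varphi_m$, defined on discs exhausting the
$\xi$-plane, with $F_e\circ\varphi_m=F$ and $\Lambda_e=\varphi_m\circ\Lambda_\infty$. By
Theorem \ref{thm:KN}, $\{\varphi_m,\xi\}\to0$ locally uniformly. Hence
$r_e\to2\{\Lambda_\infty,\zeta\}$ on $\bb R$. By (\ref{eq:cone}) and dominated
convergence, $\e_-$ tends to
\[
\int_0^\infty\big(d\zeta-\sqrt{\xi^2+4s}\,d\xi\big),\qquad
\zeta=\log\frac{U(-\xi)}{U(\xi)} .
\]
As $\xi\to+\infty$,
\begin{align*}
\zeta&=\tfrac12\xi^2+2s\log\xi+\log\big(\sqrt{2\pi}/\Gamma(n)\big)+o(1),\\
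\int_0^\xi\sqrt{x^2+4s}\,dx&=\tfrac12\xi^2+2s\log\xi+s-s\log s+o(1).
\end{align*}
The difference is $\gamma_n$.

Formula (\ref{eq:stirling}) is Stirling's series. Finally
\[
\gamma_n-\gamma_{n+1}=\log n-\int_{n-1/2}^{n+1/2}\log x\,dx
=\sum_{j\geq1}\frac{(2n)^{-2j}}{2j(2j+1)}
\]
lies strictly between $0$ and $\frac1{12}(\frac1{2n-1}-\frac1{2n+1})$. Summation gives the
two inequalities.
\end{proof}

\subsection{The Sharp Estimates}

Write $G_{n,m}=G(a_{n,m})$, $G^*_{n,m}=G(a^*_{n,m})$ and
$\mathcal R=(a_{n,m}-a^*)/A_1(a^*,b^*)$. By conjugation we may assume $n\leq m$ in (ii)
and (iii). Passing to subsequences, we may also assume that $n$ is fixed or tends to
infinity.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
If $n\to\infty$, then Theorem \ref{thm:expansion} with $K=1$ and the lower bound of Lemma
\ref{lem:kappa} give $\mathcal R\to1$. This agrees with (\ref{eq:stirling}).

Let $n$ be fixed. On the segment from $(\nu_-,\nu_+)$ to $(Z_-,Z_+)$ we have
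$\av v\asymp\av t\asymp1/m$. So $\beta\to1$ and $\alpha=O(\log m)$, by (\ref{eq:ab}).
Equation (\ref{eq:exact}) and Lemma \ref{lem:weber} now give
\begin{equation}\label{eq:shift}
G_{n,m}-G^*_{n,m}\to i\gamma_n .
\end{equation}
Since $G^*_{n,m}\sim\nu_+$, we get $a_{n,m}/a^*-1\sim4i\gamma_n/(5\nu_+)$. By Lemma
\ref{lem:kappa}, $A_1/a^*\sim i\pi/(15\nu_-\nu_+)$. Hence
$\mathcal R\to12(2n-1)\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
We have $\av{a_{n,m}/a^*-1}=\av{\kappa\mathcal R}/(\nu_-\nu_+)$, where $\kappa$ is
evaluated at $t=\nu_-/\nu_+$. The lower bound follows from (ii) and Lemmas
\ref{lem:kappa} and \ref{lem:weber}. If $n\to\infty$ and $t\to0$, then
$\av{\kappa\mathcal R}\to\pi/15$, so the constant cannot be lowered.

It remains to show that $\av{\kappa\mathcal R}<\pi/15$ eventually. We may assume
$t\to t_0\in[0,1]$. If $n$ is fixed or $t_0>0$, the limit of $\av{\kappa\mathcal R}$ is
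smaller than $\pi/15$, by the same two lemmas.

Suppose $n\to\infty$ and $t\to0$. Theorem \ref{thm:expansion} with $K=2$ gives, uniformly
in $m\geq n$,
\[
\mathcal R=1+\frac{H}{\nu_-^2}+O(n^{-4}),\qquad H=\nu_-^2\frac{A_2}{A_1}.
\]
By homogeneity, $A_2/A_1$ is $G^{-2}$ times a rational function of $v$. So $H$ is $Y(v)^2$
times a rational function of $v$. It is bounded as $t\to0$, by (\ref{eq:Ak}) and Lemma
\ref{lem:kappa}, and hence holomorphic at $v=0$. To find $H(0)$, let $m\to\infty$ with $n$
fixed, and compare (ii) with (\ref{eq:stirling}). This gives $H(0)=-7\pi^2/30<0$. So
$\av{\mathcal R}<1$ eventually, while $\av\kappa<\pi/15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
For $\theta=0$, Lemma \ref{lem:scaling} and (\ref{eq:euler}) improve (\ref{eq:sectors}) to
\[
\tfrac{5\pi}{12}\leq\arg\alpha\leq\tfrac\pi2,\qquad0\leq\arg\beta\leq\tfrac\pi{12},\qquad
\Im\alpha,\ \Re\beta\geq\cos\tfrac\pi{12}.
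\]
The means $\hat\alpha,\hat\beta$ over any segment of the positive quadrant satisfy the
same inequalities. For two distinct pairs we therefore have
\[
|G^*_{n,m}-G^*_{n',m'}|=2\pi\,|\hat\alpha(n-n')+\hat\beta(m-m')|
\geq2\pi\sin\tfrac\pi3\cos\tfrac\pi{12}>5.2 .
\]
On the other hand $|G_{n,m}-G^*_{n,m}|<0.1$ for all but finitely many pairs. Indeed, this
difference is $O(1/\ell)$ by (i), and for fixed $\ell$ its modulus tends to
$\gamma_\ell<\frac1{12}$ by (\ref{eq:shift}).

Since $\av{G'(a)}=\av{24a}^{1/4}$, the disc in (iv) contains $a_{n,m}$ when $n+m$ is
large. Its image under $G$ lies within $2\cdot24^{1/4}+o(1)<4.5$ of $G^*_{n,m}$. Any other
pole $a_{n',m'}$ in the disc would have $n'+m'$ large, and so
$|G_{n',m'}-G^*_{n,m}|>5.1$. By Lemma \ref{lem:tiling} there are no further poles, and the
proof is complete.
\end{proof}

\end{document}
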